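# The Veldkamp Space of Multiple Qudits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Veldkamp space of two qubits is PG(4,2), and that of $N$ qubits is PG($2N$,2). We determine the geometric hyperplanes of the Pauli geometry of $N\ge2$ qudits of arbitrary dimension $d$. If $N\ge3$ or $d$ is square-free, the Veldkamp space is the projective geometry of $\mathbb Z_d^{2N}$ ($d$ odd) or of $\mathbb Z_d^{2N}\oplus\mathbb Z_2$ ($d$ even). In all other cases there are hyperplanes that are neither perp-sets nor quadrics, and we classify and count them. For qudits of unequal dimensions we find exactly when such hyperplanes occur.

*Key words:* Veldkamp spaces; geometric hyperplanes; geometries over rings; Pauli operators of qudits

## 1 Introduction

Distinguished sets of Pauli operators often turn out to be geometric hyperplanes of the geometry that records their commutation relations. Saniga, Planat, Pracna and Havlicek [1] described how the 31 hyperplanes of two qubits form the Veldkamp space PG(4,2), and pointed to higher-level systems as the next step. Vrana and Lévay [2] obtained PG($2N$,2) for $N$ qubits. Qudits of prime dimension are covered by the theory of polar spaces over fields [3, 4] and of generalized quadrangles [5].

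In composite dimension the geometry is defined over a ring. Its commuting sets have been studied [6, 7], and so have the functions additive on them when $d$ is odd [8], but we know of no determination of its hyperplanes. This paper gives one. Theorems 1 and 2 single out all systems whose hyperplanes are of the expected kind and describe their Veldkamp spaces. Theorem 3 lists all hyperplanes of two qudits, where new families appear whenever $d$ has a square factor.

## 2 Pauli geometries and Veldkamp spaces

Up to phases, the Pauli operators $X^xZ^z$ of qudits of dimensions $d_1,\dots,d_N$ form the group $V=\bigoplus_i\mathbb Z_{d_i}^2$. Two of them *commute* when
$$\omega(v,v')=\sum_i (x_iz_i'-z_ix_i')/d_i\in\mathbb Q/\mathbb Z$$
vanishes. Every character of $V$ has the form $\omega(a,\cdot)$, and its kernel is the *perp-set* $a^\perp$. We write $A\perp B$ for a direct sum of mutually commuting subgroups.

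A *context* is a subgroup on which $\omega$ vanishes, and a *line* is a context with at most two generators. We call $H\subseteq V$ a *(geometric) hyperplane* if, for every line $M$, the set $H\cap M$ is a subgroup and $M/(H\cap M)$ is cyclic. The same then holds for every context. Equivalently, $H$ agrees on each line with some perp-set, which may depend on the line. For $N\ge2$ qudits of prime dimension $p$, the proper hyperplanes are exactly the usual geometric hyperplanes of the symplectic polar space.

The points of the *Veldkamp space* $\mathcal V(V)$ are the proper hyperplanes. As in [1, 9], the line $H_1H_2$ consists of $H_1$, $H_2$ and all $H$ that meet both in the *core-set* $H_1\cap H_2$.

For $f:V\to\mathbb Q/\mathbb Z$ put $\partial f(u,v)=f(u+v)-f(u)-f(v)$. We call $f$ a *partial character* if $\partial f$ vanishes on commuting pairs. Its zero set $Z(f)$ is then a hyperplane. If $D=\operatorname{lcm}(d_i)$ is even, an example is
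$$Q(v)=\tfrac12\sum_i (D/d_i)\,x_iz_i,\qquad \partial Q=\tfrac D2\,\omega .$$
Let $\widehat V$ be the group of functions $\omega(a,\cdot)+\varepsilon Q$, where $\varepsilon\in\{0,1\}$ and $\varepsilon=0$ for odd $D$. Thus $\widehat V\cong V$ or $V\oplus\mathbb Z_2$. The perp-sets and quadrics $Z(f)$, $f\in\widehat V$, will be called *classical*.

The primary components $V_p$ commute with each other, and the components of a vector are multiples of it. So the hyperplanes of $V$ are precisely the direct sums of hyperplanes of the $V_p$, and such a sum is classical exactly when its summands are. Each $V_p$ is a system of qudits of dimensions $p^{k_1}\ge p^{k_2}\ge\cdots$. We call $(k_1,k_2,\dots)$, padded with zeros, the *$p$-type*.

In proofs we may therefore take $V=V_p$, of exponent $p^k$, and regard $\omega$ and all partial characters as having values in $R=\mathbb Z_{p^k}$. For $H\subseteq V$ put $H'=\{v:pv\in H\}$. If $H$ is a hyperplane, so is $H'$, and we call $H$ a *refinement* of $H'$. We shall use three rules.

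**(H1)** If $H$ is a hyperplane and $u\in H$ commutes with $v$, then $v\in H\iff v+u\in H$.

**(H2)** A set $H$ with $0\in H$ and $pH\subseteq H$ is a hyperplane if and only if $H\cap\langle u,v\rangle$ is a subgroup of index at most $p$ in $\langle u,v\rangle$ for all commuting $u,v\in H'$. Indeed, this makes $H$ closed under commuting sums and excludes a subgroup $\mathbb Z_p^2$ from $M/(H\cap M)$.

**(H3)** The *order* of $v$ modulo $H$ is the least $n>0$ with $nv\in H$. If the largest order is $p^m$, we say that $H$ has *depth* $m$. Let $e$ have order $p^m$. For each $v\in e^\perp$ there is a unique $f_e(v)\in\mathbb Z_{p^m}$ with $v-f_e(v)e\in H$. The function $f_e$ is a partial character of $e^\perp$, because $e$ generates $M/(H\cap M)$ for every context $M\ni e$.

The following lemma extends [8, Lemma 1] (odd $d$) and the qubit computation of [2]. The idea of comparing two commuting planes comes from those papers.

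**Lemma 1.** *Let $U=A\perp B\subseteq V$, where each of $A$, $B$ contains a pair with $\omega=1$. Every partial character of $U$ is a character plus $\varepsilon Q$, with $\varepsilon=0$ if $p$ is odd.*

*Proof.* We have $\partial f(a+b,a'+b')=\partial f(a,a')+\partial f(b,b')$, and this vanishes whenever $\omega(a,a')=-\omega(b,b')$. Hence $\partial f=\varphi(\omega)$ on $A$ and $\partial f=-\varphi(-\omega)$ on $B$, for some function $\varphi$ on $R$. Take $e,e^*\in A$ with $\omega(e,e^*)=1$ and substitute $(\lambda e,\mu e,e^*)$ into
$$\partial f(u,v)+\partial f(u+v,w)=\partial f(u,v+w)+\partial f(v,w).$$
This gives $\varphi(\lambda+\mu)=\varphi(\lambda)+\varphi(\mu)$. As $\partial f$ is symmetric, $\varphi$ is also even, so $2\varphi=0$. Thus $\partial f=\varepsilon\,\partial Q$ on $U$. ∎

We also need a known fact about the quadrangle $W(p)$ of two qudits of prime dimension. A proper hyperplane of $W(p)$ is a perp-set, a full subquadrangle or an ovoid, and for odd $p$ only perp-sets occur [5, Chapters 2 and 3].

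## 3 Classical systems and their Veldkamp spaces

**Theorem 1.** *All hyperplanes of $V$ are classical if and only if, for every prime $p$, the $p$-type satisfies one of the following:*

1. $k_1=k_2=k_3$;
2. $(k_1,k_2,k_3)=(1,1,0)$;
3. *$p=2$ and $(k_1,k_2,k_3)=(1,0,0)$.*

The first condition resembles the hypothesis of Baer's theorem on projectivities of abelian groups [10].

*Proof of sufficiency.* Case 2 with $p$ odd is the fact just quoted. In case 2 with $p=2$, the indicator function of $V\setminus H$ is a partial character, and Lemma 1 applies. In case 3 all eight subsets containing $0$ are classical.

In case 1, let $H$ have depth $m\ge1$. Take a vector of order $p^m$ modulo $H$. Write its components in the first three qudits as multiples of primitive vectors $e_1,e_2,e_3$, and let $c$ be the remainder. One of $e_1,e_2,e_3,c$ has order $p^m$. After renumbering, or replacing $e_1$ by $e_1+c$, this is $e_1$. Adding multiples of $e_1$ to $e_2,e_3$, we arrange that $e_i-e_1\in H$. Then
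$$V=A_1\perp A_2\perp A_3\perp E,\qquad A_i=\langle e_i,e_i^*\rangle,\quad\omega(e_i,e_i^*)=1,$$
for suitable $e_i^*$ and $E$.

The $R$-valued functions $f_i=p^{k-m}f_{e_i}$ agree on the overlaps of their domains. By Lemma 1 each is a character plus $\varepsilon Q$, and the overlaps show that $\varepsilon$ is common. The three characters agree on the summands of $V$. So there is $f\in\widehat V$ restricting to $f_i$ on $e_i^\perp$ for $i=1,2,3$.

Call $v$ *good* if $v\in H\iff f(v)=0$. Every vector of every $e_i^\perp$ is good. By (H1), $v$ is good if there is a good $u\in v^\perp$ with $f(u)=0$ and $v-u$ good. Let $a_i$ be the component of $v$ in $A_i$, and put $\beta_i=\omega(e_i,v)$.

(a) *The $\beta_i$ are not all congruent modulo $p$.* Say $\beta_1-\beta_3$ is a unit. Put $u=a_1+\lambda(\beta_1e_3-\beta_3e_1)$. Then $u\in v^\perp\cap e_2^\perp$ and $v-u\in e_1^\perp$. Since $\beta_1\beta_3$ is even when $p=2$,
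$$f(u)=f_2(a_1)+\lambda(\beta_1-\beta_3)p^{k-m}.$$
This vanishes for a suitable $\lambda$, so $v$ is good.

(b) *The $\beta_i$ are congruent units.* Choose $u=\lambda a_1+\mu a_2$ with $f(u)=0$ and $\lambda,\mu$ not both divisible by $p$. Then $u\in v^\perp\cap e_3^\perp$, and $v-u$ falls under (a).

(c) *All $\beta_i$ are divisible by $p$.* For $u=\sum\lambda_ie_i^*$, the conditions $\omega(u,v)=f(u)=0$ are two linear equations in three unknowns. They have a solution with some $\lambda_i$ a unit. Each of $u$ and $v-u$ then falls under (a) or (b).

Hence $H=Z(f)$.

*Proof of necessity.* Write $V=B\perp E$, where $B=R^2$ is the first qudit. Two cases remain.

- If $k_1>k_2$ and $(p,k)\ne(2,1)$, put $\ell=0$ and $E_0=E$.
- If $k_1=k_2>k_3$ and $k\ge2$, write $E=\langle x,y\rangle\perp E_1$ with $\omega(x,y)=1$. Put $\ell=p^{k-2}\omega(x,\cdot)$ and $E_0=\langle x,py\rangle\perp E_1$.

In both cases $U=B\perp E_0$ is the kernel of $p\ell$, and $\omega(E_0,E_0)\subseteq pR$. So commuting vectors of $U$ have $B$-components that are dependent modulo $p$. We construct a partial character $g:U\to\mathbb F_p\cong p^{k-1}R$ vanishing on $pV$.

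For odd $p$ let $g(b+c)=\gamma(b\bmod p)$. Here $\gamma:\mathbb F_p^2\to\mathbb F_p$ is homogeneous of degree one and vanishes on exactly two one-dimensional subspaces.

For $p=2$ choose $\chi:B\to\mathbb F_2$ with $\chi(0)=0$ and $\chi(b+2a)=\chi(b)+\omega(b,a)$. Checking $b'=2a$ and $b'=b+2a$ shows that $\partial\chi(b,b')=\omega(b,b')/2$ whenever $\omega(b,b')$ is even. Let $q$ be a quadratic form on $E_0/2E_0$ with polar form $\omega/2$, and with $q(2y)=0$ in the second case. Put $g(b+c)=\chi(b)+q(c)$.

The set $H=\{v\in U:\ell(v)+g(v)=0\}$ has $H'=U$, so it is a hyperplane by (H2). It contains $pB$. A classical hyperplane containing $pB$ meets $B$ in a union of cosets of $pB$, and in a subgroup if $p$ is odd. Our $H$ fails the first property for $p=2$ and the second for odd $p$. ∎

For a subgroup $A\le\widehat V$, let $Z(A)$ be the common zero set of its members.

**Theorem 2.** *Let $V$ satisfy the condition of Theorem 1, with $V_2$ not a single qubit. Then $A\mapsto Z(A)$ is injective on the subgroups of $\widehat V$ with at most two generators. Hence $\mathcal V(V)$ is the projective geometry of $\widehat V$ in the following sense. Its points are the non-zero cyclic subgroups, and the further points of the line through $\langle f_1\rangle$ and $\langle f_2\rangle$ are the $\langle f\rangle$ with*
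$$\langle f,f_1\rangle=\langle f,f_2\rangle=\langle f_1,f_2\rangle .$$

*Proof.* For odd $p$ this is duality of finite abelian groups. For two qubits, the 155 lines of PG(4,2) have distinct core-sets, none of which is a hyperplane [1]. So let $p=2$ and $k_1=k_3=k\ge1$. We show that every $f\in\widehat V$ vanishing on $Z(A)$ lies in $A$.

The form $\theta=\partial Q$ has rank at least 6 on $V/2V$. Let $A_0$ consist of the characters in $A$, and put $U=Z(A_0)$. On $U$ the rank of $\theta$ is at least 2, and at least 4 if $A_0$ is cyclic. If $A=A_0$, then $f$ must therefore be a character, and duality applies.

Otherwise $A=\langle g,\ell\rangle$ and $A_0=\langle2g,\ell\rangle$, with $g$ not a character. Subtracting $g$ if necessary, we may assume that $f$ is a character. It then suffices to show that the zeros of the quadratic form $g$ span $U/2U$.

Suppose they lie in the kernel of a linear form $\lambda\ne0$. Then $g+1=(\lambda+1)(\mu+1)$ over $\mathbb F_2$ for a linear form $\mu$. So $\theta$ has rank 2 on $U$, and $g$ vanishes on its radical. In particular $A_0$ is not cyclic, whence $2g\notin\langle4g,2\ell\rangle$. Choose $v$ with $4g(v)=2\ell(v)=0\ne2g(v)$. Then $2v\in U$ lies in the radical and $g(2v)\ne0$, a contradiction. ∎

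## 4 The two-qudit quadrangle and its hyperplanes

### 4.1 The hyperplanes and their numbers

We treat all powers of $p$ together. Let $\mathcal O$ be the ring of $p$-adic integers, and give $\Lambda=\mathcal O^4$ the standard symplectic form. A *hyperplane of level $k$* is the preimage in $\Lambda$ of a hyperplane of $\Lambda/p^k\Lambda$. It also has every higher level, and rules (H1)–(H3) apply with commutation modulo $p^k$. If $H$ has level $k\ge1$, then $H'$ has level $k-1$.

A *Lagrangian* is a direct summand of rank two on which $\omega$ vanishes. A *frame* is a symplectic basis $x,y,s,t$ with $\omega(x,y)=\omega(t,s)=1$. We write
$$v=\alpha x+\beta y+b,\qquad b=\xi s+\eta t\in B=\langle s,t\rangle .$$

Fix $r\ge1$. Unless stated otherwise, $\equiv$ means congruence modulo $p^r$. Let $\varepsilon\in\{0,1\}$, with $\varepsilon=0$ for odd $p$. A *profile* of sign $\varepsilon$ is a map $h:B\to\mathbb Z_{p^r}$ such that
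$$h(t)=0,\qquad \partial h(b,b')\equiv\varepsilon\,\omega(b,b')\quad\text{whenever }p\,\omega(b,b')\equiv0. \tag{1}$$
Its *cone* $C(h)$ is the set of $v$ satisfying one of
$$\beta\equiv\xi Y\equiv h(b+\alpha Yt)\quad\text{for some }Y\in\mathcal O, \tag{2}$$
$$\varepsilon=1,\qquad \xi\equiv0,\qquad \beta\equiv2^{r-1}\alpha. \tag{3}$$
By (1), the last term of (2) does not depend on the solution $Y$ of $\beta\equiv\xi Y$.

For $p=2$ and a linear form $\lambda:\Lambda\to\mathbb F_2$, the *twist* of a hyperplane $H$ by $\lambda$ agrees with $H$ where $\lambda=0$ and with $H'\setminus H$ where $\lambda=1$. This extends the sum of hyperplanes used in [2]. Twisting preserves $H'$, so by (H2) it gives a hyperplane and preserves every level $k\ge1$. For $\varepsilon=1$, let $O(h)$ be the twist of $C(h)$ by $\alpha\bmod2$.

Put
$$\sigma_r=\frac{p^r-1}{p-1},\qquad T_r=(p+1)(p^2+1)\,p^{\sigma_r+2r-3}.$$

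**Theorem 3.** *The proper hyperplanes of two qudits of dimension $p^k$ are exactly those of Table 1. Different rows, and different values of $r$ and $j$, give different hyperplanes.*

**Table 1.** Here $r\ge1$ and $j\ge0$. Also $G_1=10$, $O_1=6$, and $G_r=O_r=T_r/2$ for $r\ge2$.

| Kind | Occurs for | Number |
|---|---|---|
| $C(h)$, $\varepsilon=0$ | $r\le k$ | $T_r$ |
| $C(h)$, $\varepsilon=1$ | $p=2$, $r\le k$ | $G_r$ |
| $O(h)$ refined $j$ times | $p=2$, $r+2j\le k$ | $O_r\cdot2^{(7\cdot2^r-4)(8^j-1)/7}$ |

For $p^k=2$ the rows are the 15 perp-sets, 10 grids and 6 ovoids of [1]. The refinements in the last row are described explicitly in Section 4.5.

### 4.2 Hyperplanes of depth one

For $0\ne\delta\in\mathcal O$, a *$\delta$-lattice* is a sublattice $\Gamma\subseteq\Lambda$ of rank four with a symplectic basis for $\omega/\delta$. It contains $\delta\Lambda$, and $\Gamma/p\Gamma$ carries a copy of $W(p)$. Every hyperplane of $\Lambda$ meets $\Gamma$ in a hyperplane of $(\Gamma,\omega/\delta)$.

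**Lemma 2.** *If a $\delta$-lattice $\Gamma$ lies in $H'$, then $H\cap\Gamma$ is the zero set of a form on $\Gamma/p\Gamma$. The form is linear or, for $p=2$, quadratic with polar form $\omega/\delta$.*

*Proof.* We may take $\Gamma=\Lambda$. For $p=2$, apply Lemma 1 to the indicator function of $\Lambda\setminus H$.

Let $p$ be odd. Let $u$ be primitive, $\omega(u,u^*)=1$, $b,b_1,b_2\in\{u,u^*\}^\perp$ and $\beta=-\omega(b_1,b_2)$. Consecutive terms of
$$u,\quad u+pb_1,\quad u+pb_2+p^2\beta u^*,\quad u+p^2\beta u^*,\quad u+pb+p^2\beta u^*$$
commute and differ by elements of $p\Lambda\subseteq H$. Up to a unit, the last term is an arbitrary $u'\in u+p\Lambda$ with $p^2\mid\omega(u,u')$. Hence membership of $u+pa$ in $H$ depends only on $\omega(u,a)\bmod p$.

Suppose $u\notin H$ but $u+pa\in H$. Put $\sigma=\omega(u,a)$ and $\tau=-\sigma/2$. Take a Lagrangian $\langle u,v\rangle$ with $v\in H$, and commuting dual vectors $u^*,v^*$. The vectors
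$$u+p(\sigma u^*+\tau v^*)\quad\text{and}\quad v+p\tau u^*$$
commute and lie in $H$, so their sum does too. Since $\sigma+2\tau=0$, we get $u+v\in H$ and hence $u\in H$, a contradiction.

So $H$ is a union of cosets of $p\Lambda$. Every line of $W(p)$ lifts to a Lagrangian, so $H$ is $\Lambda$ or comes from a proper hyperplane of $W(p)$, which is a perp-set. ∎

### 4.3 Cones

**Lemma 3.** *For a given frame there are $p^{\sigma_r}$ profiles of each admissible sign. Each cone $C(h)$ is a hyperplane of level $r$ and depth $r$. It contains $\langle x,t\rangle$ and has $p^{3r}+\varepsilon2^{2r-1}$ elements modulo $p^r$.*

*Proof.* A profile is homogeneous and depends only on $b$ modulo $p^r$. If $p^j\xi\equiv0$, then $p^jh(b)=0$. If $p^j\omega(b,b')\equiv0$, then (1) applied to $p^jb,p^jb'$ gives $p^j\partial h(b,b')=0$. Thus
$$h(b)\in\xi\,\mathbb Z_{p^r},\qquad\partial h(b,b')\in\omega(b,b')\,\mathbb Z_{p^r}. \tag{4}$$

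*Number of profiles.* Put $B_i=\langle p^is,t\rangle$, so that $h=0$ on $B_r$. We extend $h$ from $B_{i+1}$ to $B_i$. Each $b\in B_i\setminus B_{i+1}$ lies in exactly one of the $p^{r-1-i}$ lattices
$$J=\langle p^is+\eta t,\ p^{r-1-i}t\rangle .$$
This $J$ contains every $b'\in B_i$ with $p\omega(b,b')\equiv0$. On $J$, condition (1) says that $h$ is a character plus $\varepsilon$ times a fixed quadratic form. The character is prescribed on a subgroup of index $p$, so it has $p$ extensions. Multiplying over all $J$ and $i$ gives $p^{\sigma_r}$.

*Size.* For each $\alpha$, exactly $p^{2r}$ vectors satisfy (2). For $\alpha=0$ they form the graph of $h$, by (4). For other $\alpha$ the coordinate $\eta$ is merely shifted by $\alpha Y$. Condition (3) adds $2^r$ vectors for each odd $\alpha$. Clearly $\langle x,t\rangle\subseteq C(h)$, and $\beta y\in C(h)$ only if $\beta\equiv0$.

*Hyperplane property.* From (1)–(3) we obtain
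$$\text{if }p\beta\equiv0,\text{ then}\quad v\in C(h)\iff\beta-h(b)-\varepsilon\alpha\beta\equiv0. \tag{5}$$
We also use the *shear* of the frame given by $x\mapsto x-Y_0t$, $s\mapsto s+Y_0y$. It replaces $\beta,\eta$ by $\beta-Y_0\xi$, $\eta+Y_0\alpha$. In the new coordinates the same cone has profile $h-Y_0\xi$, and $Y$ becomes $Y-Y_0$.

The cone is closed under multiples, so we verify (H2). Let $u,v\in C(h)'$ with $\omega(u,v)\equiv0$ and, say, $\xi_v=\lambda\xi_u$. Both $pu$ and $pv$ satisfy (2), since (3) implies (2) for even $\alpha$. After a shear, $p\beta_u\equiv h(pb_u)\equiv0$. Write
$$v=\lambda u+\alpha_0x+\beta_0y+\eta_0t.$$
Commutation gives $p\eta_0\xi_u\equiv p\alpha_u\beta_0$. Condition (2) for $pv$ reads
$$p\beta_0\equiv p\xi_vY\equiv h\big(p\lambda b_u+p(\eta_0+\alpha_vY)t\big).$$
The profile vanishes on both summands in the bracket. By (4), the right side is therefore a multiple of
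$$p^2(\lambda\xi_u\eta_0+\alpha_v\xi_vY)\equiv p^2(\lambda\alpha_u+\alpha_v)\beta_0 .$$
Hence $p\beta_0\equiv0$, and so $p\eta_0\xi_u\equiv0$.

Now (5) applies throughout $\langle u,v\rangle$, and (1) applies to all pairs of its $B$-components. The function $F$ in (5) has $\partial F=\varepsilon\omega\equiv0$ there. So $C(h)\cap\langle u,v\rangle$ is the kernel of a character. It contains $pu$ and $pv$, so its index is at most $p$. ∎

### 4.4 Recognizing cones

**Lemma 4.** *Let $H$ have depth $r\ge2$, and suppose that $H'$ has level $r-1$ and contains a Lagrangian. Let $y$ have order $p^r$ modulo $H$, and let $M$ be a Lagrangian through $y$. Then $H=C(h)$ or $H=O(h)$ in a frame containing this $y$, with $t\in M$.*

*Proof.* **Step 1: finding a Lagrangian.** Let $L_0\subseteq H'$ be a Lagrangian. The $p^{r-1}$-lattice $\Gamma=L_0+p^{r-1}\Lambda$ lies in $H'$. By Lemma 2, $H$ induces a perp-set, grid or ovoid on $\Gamma/p\Gamma$. This set misses the point $p^{r-1}y$ of the line $S$ given by $p^{r-1}\Lambda$.

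If it is an ovoid, replace $H$ by its twist by $\omega(\cdot,y)$. This adds to the quadratic form the polar of a non-singular vector, and so turns the ovoid into a grid.

A perp-set or grid not containing $S$ contains a line disjoint from $S$. Lift this line to a Lagrangian $L$ of $\Gamma$. Then $L\subseteq H$ and $L+p^{r-1}\Lambda=\Gamma$, so $L$ is a Lagrangian of $\Lambda$.

**Step 2: the profile.** Let $L$ be any Lagrangian in $H$. Lemma 2 for $L+p^{r-1}\Lambda\subseteq H'$ gives $L+p^r\Lambda\subseteq H$. In particular $y\notin L+p\Lambda$, so there is a frame containing $y$ with $L=\langle x,t\rangle$.

Using (H3), define $h$ by $b+h(b)y\in H$. It is additive on commuting pairs, and $h(t)=0$. Also $h(b)\in\xi\mathbb Z_{p^r}$, since $p^j\xi\equiv0$ implies $p^jb\in H$. Put $\varepsilon=1$ if $x+p^{r-1}y\in H$, and $\varepsilon=0$ otherwise. Thus $\varepsilon=1$ exactly when the form on $L+p^{r-1}\Lambda$ is quadratic.

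To prove (1), let $\delta=\omega(b,b')\ne0$ with $p\delta\equiv0$. Write $\langle b,b'\rangle=\langle b_1,\eta_0t\rangle$ with $\xi_1\eta_0=\delta$. Choose $Y$ with $h(b_1)\equiv\xi_1Y$, and put
$$w=b_1+\xi_1Yy,\qquad z=x-Yt .$$
The vectors $z,\delta y,\eta_0t,w$ span a $\delta$-lattice. They lie in $H'$ and commute modulo $p^{r-1}$, so the whole lattice lies in $H'$. The form $F$ given by Lemma 2 vanishes at $z$, $\eta_0t$ and $w$.

By (H1), $z+\delta y\in H\iff x+\delta y\in H$. Comparing $F(z+\delta y)$ with $F(\delta y)$, we see that $F$ is quadratic exactly when $\varepsilon\delta\not\equiv0$. In both cases $\lambda w+\mu\eta_0t+\varepsilon\lambda\mu\delta y\in H$, so
$$h(\lambda b_1+\mu\eta_0t)\equiv\lambda\xi_1Y+\varepsilon\lambda\mu\delta .$$
This gives (1).

**Step 3: $H=C(h)$.** After a shear, $s$ lies in both hyperplanes, as does $L$. If $\beta=\xi Y$ with $Y\in\mathcal O$, then $z=x-Yt\in L$ commutes with $v$. The vector $v-\alpha z$ lies in $y^\perp$, where the hyperplanes agree. By (H1) they agree at $v$.

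Otherwise $\xi/\beta\in\mathcal O$, and $t-(\xi/\beta)x\in L$ commutes with $v$. Subtracting a multiple of it makes $\eta=0$. The result commutes with $s$, and adding a multiple of $s$ makes $\xi=1$. This is the previous case.

**Step 4: arranging $t\in M$.** Write $M=\langle y,t_1\rangle$ with $t_1\in H$. Modulo $p$, the vector $t_1$ lies outside one of the Lagrangians $\langle x,t\rangle,\langle x,s\rangle\subseteq H$. Together with a primitive vector of that Lagrangian commuting with it, $t_1$ spans a Lagrangian in $H$. Apply Steps 2 and 3 to this one.

The sign is unchanged, since it is determined by the size in Lemma 3. If we twisted in Step 1, then $\varepsilon=1$ and the original hyperplane is $O(h)$. ∎

### 4.5 Refinements of ovoids

Let $p=2$. Call a hyperplane $K$ *$n$-ovoidal* if it has level $n$ and every primitive $v\in K$ lies in a $2^{n-1}$-lattice $\Gamma\subseteq K'$ on which $K$ induces an ovoid. Let $\mu(K)$ be the proportion of $\Lambda$ occupied by the primitive vectors of $K$, and put $c(K)=2^{2n+3}\mu(K)$.

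**Lemma 5.** (a) *An $n$-ovoidal $K$ has least level $n$ and contains no Lagrangian. It has exactly $2^{c(K)}$ refinements $H$. Each is $(n+2)$-ovoidal, with $c(H)=8c(K)$.*

(b) *The hyperplane $O(h)$ is $r$-ovoidal, with $c(O(h))=7\cdot2^r-4$.*

*Proof.* (a) Every Lagrangian contains a primitive vector of $K$. Let $v\in K$ be primitive, with lattice $\Gamma$ and elliptic form $q$. If $K$ had level $n-1$, then $\Gamma$ would be a context and $K\cap\Gamma$ a subgroup, which it is not.

Choose $y$ with $\omega(v,y)=1$ and write $\Gamma=\langle v,2^{n-1}y\rangle\perp J$. Since $q(v)=0$, the form $q$ is anisotropic on $J/2J$. We claim that
$$\Gamma_v:=\langle v,2^{n+1}y\rangle\perp2J=\{u\in K:2^{n+1}\mid\omega(v,u)\}. \tag{6}$$
The inclusion $\subseteq$ holds because $\Gamma_v\subseteq\langle v\rangle+2\Gamma$. Conversely, for $u$ on the right, its component $b$ in $\{v,y\}^\perp$ lies in $K$. If $b\notin2J$, some multiple of $b$ lies in $J\setminus2J$, contradicting anisotropy.

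This proves (6). As $\Gamma_v\subseteq\langle v\rangle+2\Lambda$, no Lagrangian through $v$ lies in $K$.

Call the set of primitive vectors of $\Lambda$ in $\Gamma_v$ a *cell*. If $u$ is in this cell, (6) gives $\Gamma_v\subseteq\Gamma_u$. Both lattices have index $2^{2n+2}$, so they are equal. The cells therefore partition the primitive vectors of $K$. Each occupies a proportion $2^{-2n-3}$ of $\Lambda$, so there are $c(K)$ cells.

A refinement $H$ satisfies $H\subseteq K$ and $H\cap2\Lambda=2K$. On $\Gamma_v$, its form from Lemma 2 is thus prescribed on the non-primitive vectors, and must be
$$F(\alpha v+2^{n+1}\beta y+2b)=q(b)+\alpha\beta+\kappa\alpha,\qquad\kappa\in\mathbb F_2. \tag{7}$$

Conversely, choose $\kappa$ freely for each cell, and let $H$ be the union of $2K$ and the zero sets of the forms (7). Then $H'=K$, and $H$ is a union of cosets of $2^{n+2}\Lambda$. To check (H2), let $u,u'\in K$ commute modulo $2^{n+2}$.

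- If one of them, say $u$, is primitive, both lie in $\Gamma_u$, and $F$ is additive on their span.
- Otherwise $u=2a$ and $u'=2a'$, where $a,a'\in K'$ commute modulo $2^n$. Then (H2) for $K$ applies.

So $H$ is a hyperplane of level $n+2$. The forms (7) are elliptic and vanish on exactly half of each cell. Hence $H$ is $(n+2)$-ovoidal with $\mu(H)=\mu(K)/2$, which proves (a).

(b) Let $v\in O(h)\subseteq C(h)'$. After a shear, $2\beta\equiv2h(b)\equiv0$. Put $J=\langle b,(2^{r-1}/\xi)t\rangle$ if $\xi\not\equiv0$, and $J=\langle2^{r-1}s,t\rangle$ otherwise. Then $\Gamma=\langle x,2^{r-1}y\rangle\perp J$ is a $2^{r-1}$-lattice in $C(h)'$ containing $v$. By (5), $O(h)\cap\Gamma$ is the zero set of
$$(\beta+\alpha\beta+2^{r-1}\alpha)+h(b).$$
The first summand is anisotropic. The second is hyperbolic, as it vanishes on multiples of $t$. So the form is elliptic.

Now count modulo $2^r$. For each even $\alpha$, the cone has $4^r$ vectors. Of these, $4^{r-1}$ lie in $2\Lambda$, since the shift $\alpha Y$ is even. Consequently $C(h)'$ has $2\cdot4^r$ vectors for each $\alpha$. So $O(h)$ has $3\cdot4^{r-1}$ primitive vectors for each even $\alpha$, and $2\cdot4^r-(4^r+2^r)$ for each odd $\alpha$. Hence
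$$c(O(h))=2^{2r+3}\cdot2^{r-1}(7\cdot4^{r-1}-2^r)/2^{4r}=7\cdot2^r-4.\qquad∎$$

### 4.6 Proof of Theorem 3

Lemmas 3 and 5 show that the listed sets are hyperplanes. Their least levels are $r$ for cones and $r+2j$ in the last row. Cones contain Lagrangians and are distinguished by depth and size. In the last row, $O(h)$ is the last term of $H,H',H'',\dots$ that contains no Lagrangian, and this determines $j$ and $r$.

We prove completeness by induction on depth. In depth one, Lemma 2 gives the perp-sets, grids and ovoids of $W(p)$, which are the cases $r=1$, $j=0$. In greater depth, $H'$ is a cone or is ovoidal, by induction. Lemma 4 covers the first possibility and Lemma 5 the second.

It remains to count the cones and the $O(h)$ for $r\ge2$. All of them satisfy the hypotheses of Lemma 4. Work modulo $p^r$, and fix a primitive $y$ and a Lagrangian $M\ni y$. There are

- $p^r$ choices of $\langle t\rangle$ with $M=\langle y,t\rangle$;
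- then $p^r$ Lagrangians $L\ni t$ with $y\notin L+p\Lambda$;
- then $p^{\sigma_r}$ profiles of sign $\varepsilon$ in a fixed frame with $L=\langle x,t\rangle$.

A cone determines $\langle t\rangle$ as its intersection with $M$. By (2) and (3), it contains exactly $1+\varepsilon$ Lagrangians through $t$. By Steps 2 and 3 of Lemma 4, each of these yields exactly one profile. So $y$ has order $p^r$ modulo exactly $p^{2r+\sigma_r}/(1+\varepsilon)$ cones of depth $r$ and sign $\varepsilon$. Twisting by $\omega(\cdot,y)$ gives equally many $O(h)$ as cones of sign 1.

For each of these hyperplanes, the vectors of order less than $p^r$ form a subgroup of index $p$, because $p^{r-1}\Lambda$ is a context modulo $p^r$. Counting pairs $(H,y)$ therefore multiplies the above numbers by $(1-p^{-4})/(1-p^{-1})$. This gives $T_r$, $G_r$ and $O_r$. The remaining factor in Table 1 follows from Lemma 5. ∎

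## 5 Pauli operators of qudits in light of the Veldkamp space

Take $N\ge2$ qudits of the same dimension $d$. If $N\ge3$ or $d$ is square-free, Theorems 1 and 2 identify the Veldkamp space with the projective geometry of $\mathbb Z_d^{2N}$ or $\mathbb Z_d^{2N}\oplus\mathbb Z_2$. For odd $d$, a set of Pauli operators that is a commutant within each commuting subgroup is then the commutant of a single operator.

For $N=2$ and arbitrary $d$, the number of hyperplanes, including the improper one, is multiplicative in $d$. It is therefore given by Theorem 3. For fixed $p$ it grows at least exponentially in $d=p^k$, whereas there are at most $2d^4$ classical hyperplanes.

**Table 2.** Proper hyperplanes of two qudits.

| $d$ | 2 | 3 | 4 | 5 | 6 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| Classical | 31 | 40 | 271 | 156 | 1311 | 2191 | 1120 |
| All | 31 | 40 | 511 | 156 | 1311 | 37375 | 9760 |

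The 240 new hyperplanes for $d=4$ have a two-qubit meaning. For $v=(x,z)\in V=\mathbb Z_4^4$, consider the two-qubit operator $P(v)=i^{x\cdot z}X^xZ^z$. Then
$$P(u)P(v)=i^{-\omega(u,v)}P(u+v),\qquad P(v+2a)=(-1)^{\omega(v,a)}P(v).$$
A non-contextual assignment of values $(-1)^{\chi(v)}$ to these operators is thus an $\mathbb F_2$-valued partial character with $\chi(v+2a)=\chi(v)+\omega(v,a)$. Lemma 1 excludes such a $\chi$ on all of $V$, which is the obstruction shown by Mermin's square [11].

Each of the 15 two-qubit perp-sets, however, admits 16 assignments, with one free value at its centre and one on each of its three lines. Fix a lift $a\in V$ of the centre. By (H2), each assignment gives a hyperplane
$$\{v:\ 2\omega(a,v)=0,\ \ \omega(a,v)+2\chi(v)=0\}.$$
These $15\cdot16=240$ hyperplanes are distinct. None is classical, since $\chi$ is not constant on the cosets of $2V$. By Table 2 they are all the non-classical ones.

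## 6 Conclusion

The projective description of the two-qubit Veldkamp space extends to three or more qudits of any common dimension, and to two qudits of square-free dimension. For every other pair of equal qudits, the perp-sets and, when $4\mid d$, the grids and ovoids extend to larger families, which we have described and counted completely. For those pairs we have determined the points of the Veldkamp space but not the types of its lines. For unequal dimensions, Theorem 1 decides whether non-classical hyperplanes exist but does not list them.
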